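\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Hh}{\operatorname{H}}
\newcommand{\dual}{\operatorname{D}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title{Riedtmann configurations of unequal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riedtmann configurations, also called weakly simple-minded systems, are
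families of objects which imitate the simple modules in a stable module
category. We show that their size is not an invariant of a negative
Calabi-Yau category.

Over any field and for any $w \geq 1$, we construct an indecomposable,
algebraic, Hom-finite, $(-w)$-Calabi-Yau triangulated category which has
a $w$-Riedtmann configuration with $n$ elements for every $n \geq 1$.

None of these configurations is a simple-minded system, and their
extension closures contain no Auslander-Reiten triangles.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The non-projective simple modules over a split self-injective algebra
have three properties which can be seen in the stable module category.
Their endomorphisms are scalars, there are no morphisms between
different ones, and every non-zero object receives a non-zero morphism
from one of them. Families with these properties go back to Riedtmann
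\cite{Riedtmann}. They are called weakly simple-minded systems in
\cite{KL}, and Riedtmann configurations in \cite{CSP}, where they are
studied in general triangulated categories with a parameter $w \geq 1$.
Their natural home is a $(-w)$-Calabi-Yau category. The stable category
of a symmetric algebra is the model case, with $w=1$.

Much of the interest in these families comes from counting them. The
Auslander-Reiten conjecture predicts that stably equivalent algebras
have equally many non-projective simple modules. For split
self-injective algebras, this would follow if any two finite Riedtmann
configurations had the same size. Pogorza{\l}y \cite{Pogorzaly} used
closely related families in this way for special biserial algebras.

The size is known to be invariant in finite type. Over a
representation-finite self-injective algebra, a weakly simple-minded
system generates the stable category under extensions, that is, it is a
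simple-minded system \cite[thm.\ 5.6]{KL}, and over an algebraically
closed field it has the expected size \cite{GLYZ}. In negative cluster
categories of Dynkin type, the configurations come from simple-minded
collections and so have a common size \cite{IJ}. There is a similar
result in positive Calabi-Yau dimension: all basic cluster tilting
objects of an algebraic $2$-Calabi-Yau category have equally many
summands \cite{DK}.

In general, a configuration is a simple-minded system precisely when its
extension closure is functorially finite \cite[prop.\ 2.13]{CSP}. Coelho
Sim\~oes \cite{CS} found infinite configurations for which this fails.
Zhang has conjectured that it cannot fail for a finite configuration
over a self-injective algebra; see \cite[sec.\ 4]{CX} for the statement
and \cite{Zhang} for partial results. Outside stable module categories,
a finite example is easy to give: take the simple module in the
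$2$-periodic derived category of nilpotent $k[x]$-modules. But all
configurations in that category have one element, so it leaves the
following counting problem untouched.

\begin{quote}
Do all finite $w$-Riedtmann configurations in a Hom-finite
$(-w)$-Calabi-Yau triangulated category have the same size?
\end{quote}

We know of no earlier answer. Theorem \ref{thm:main} and Corollary
\ref{cor:sizes} show that the answer is no, for every $w$ and over every
field, and that all sizes can occur in a single category.

This falls short of the conjectures of Auslander-Reiten and Zhang, which
concern stable categories of finite dimensional algebras. Our categories
have no finite simple-minded system, so they are not of that form, and
we do not decide either conjecture. The examples do show that
orthogonality, weak generation and Calabi-Yau duality together are not
enough to determine the number of simple objects.

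The categories are perfect derived categories of trivial extensions, a
familiar source of Calabi-Yau duality; compare \cite{KellerOrbit}. The
main ingredient is a graded algebra over which the cohomology of every
perfect module at least doubles from each degree to the next. Duality
then produces growth in two opposite directions, and this leaves no room
for a gap of $w$ consecutive degrees.

The rest of this introduction fixes notation and defines the examples.
Section \ref{sec:lemmas} proves the growth estimates, and Section
\ref{sec:main} deduces the main theorem. Section \ref{sec:AR} applies it
to approximations and Auslander-Reiten triangles.

\begin{Setup}
\label{set:blanket}
Fix a field $k$, an integer $w \geq 1$, and a non-empty set $I$ with a
partition into non-empty subsets, called \emph{parts}.

Gradings are cohomological, and graded algebras are viewed as DG
algebras with zero differential. An algebra $A$ may have orthogonal
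idempotents $e_a$ with $A = \bigoplus e_aAe_b$ in place of a unit; it is
then treated as a small DG category, see \cite{KellerDG}. Modules are
right DG modules unless otherwise stated. The derived category is
$\sD(A)$, its suspension is $\Sigma$, and $\per A$ is the thick
subcategory generated by the $e_aA$. For $M$ in $\per A$, we write
$M^* = \RHom_A(M,A)$, which is a perfect left module. The graded
$k$-dual is denoted by $\dual$, and $h^i(M) = \dim_k \Hh^i(M)$.
\end{Setup}

\begin{Definition}[{\cite[defs.\ 2.1 and 2.2]{CSP}}]
\label{def:configuration}
Let $\sS$ be a set of objects in a $k$-linear triangulated category
$\sT$, and let $\langle \sS \rangle$ be its closure under extensions and
direct summands. Then $\sS$ is \emph{$w$-orthogonal} if, for $S$ and
$S'$ in $\sS$,
\[
  \dim_k \Hom(S,S') = \delta_{SS'}, \qquad
  \Hom(\Sigma^i S,S') = 0 \ \text{ for } 0 < i < w.
\]
A $w$-orthogonal set $\sS$ is called
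\begin{enumerate}
\item[(i)] a \emph{$w$-Riedtmann configuration} if each of the conditions
\begin{align*}
  \Hom(\Sigma^i S,X) &= 0 \ \text{ for all } S \in \sS
     \text{ and } 0 \leq i < w, \\
  \Hom(\Sigma^i X,S) &= 0 \ \text{ for all } S \in \sS
     \text{ and } 0 \leq i < w
\end{align*}
implies $X = 0$;

\item[(ii)] a \emph{$w$-simple-minded system} if
$\sT = \langle \sS \cup \Sigma^{-1}\sS \cup \cdots \cup
\Sigma^{1-w}\sS \rangle$.
\end{enumerate}
\end{Definition}

\begin{Definition}
\label{def:algebras}
We define four graded algebras. The first two are
\begin{align*}
  G &= k\langle x,y_1,y_2,z_1,z_2 \rangle
       / (x^2,\ y_1x,\ y_2x,\ xz_1,\ xz_2), \\
  R &= G[\varepsilon]/(\varepsilon^2),
\end{align*}
where all six generators have degree $1$ and $\varepsilon$ commutes with
$G$. Thus $G$ is both a subalgebra and a quotient of $R$.

The third is $E = \bigoplus_{a,b \in I} e_aEe_b$, where
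\[
  e_aEe_b =
  \begin{cases}
    R & \text{if } a = b, \\
    0 & \text{if } a \neq b \text{ lie in the same part}, \\
    G & \text{if } a \text{ and } b \text{ lie in different parts}.
  \end{cases}
\]
Elements are multiplied as matrices. Diagonal entries act on
off-diagonal entries through $R \to R/(\varepsilon) = G$, and the product
of two off-diagonal entries is zero.

Finally, let $\Sigma^w\dual E$ be the direct sum, over $a$ and $b$, of
the spaces of graded linear maps $e_aEe_b \to \Sigma^w k$. It is an
$E$-bimodule by
$(u\varphi v)(c) = (-1)^{|u|(|\varphi|+|v|+|c|)}\varphi(vcu)$. Form the
trivial extension
\[
  \Lambda = E \ltimes \Sigma^w \dual E,
\]
and set
\[
  \sT = \per \Lambda, \qquad S_a = e_a\Lambda, \qquad
  \sS_F = \{\, S_a \mid a \in F \,\} \ \text{ for each part } F.
\]
\end{Definition}

\begin{Remark}
\label{rmk:CY}
The category $\sT$ is algebraic, skeletally small and idempotent
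complete. We have $\Hom(S_a,\Sigma^i X) = \Hh^i(Xe_a)$. Since each
$e_b\Lambda e_a$ is finite dimensional in each degree, $\sT$ is
Hom-finite, hence Krull-Schmidt.

The map $t \colon \Lambda \to \Sigma^w k$ given by
$t(u,\varphi) = \sum_a \varphi(e_a)$ satisfies
$t(\lambda\mu) = (-1)^{|\lambda||\mu|}t(\mu\lambda)$, and it pairs
$(e_a\Lambda e_b)^i$ perfectly with $(e_b\Lambda e_a)^{-w-i}$. Hence
$\dual\Lambda = \bigoplus \dual(e_a\Lambda e_b)$ is isomorphic to
$\Sigma^{-w}\Lambda$ as a bimodule. The standard isomorphism
$\dual\Hom(X,X') \cong \Hom(X',X \Lt_\Lambda \dual\Lambda)$ for perfect
$X$ therefore becomes
\begin{equation}
\label{equ:Serre}
  \dual\Hom(X,X') \cong \Hom(X',\Sigma^{-w}X).
\end{equation}
So $\sT$ is $(-w)$-Calabi-Yau.
\end{Remark}

\section{Lemmas}
\label{sec:lemmas}

The first lemma compares a module with its iterated self-extensions. It
has a mirror image, with left and right interchanged, which will also be
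used.

\begin{Lemma}
\label{lem:twist}
Let $A$ be a unital graded algebra with finite dimensional components.
Let $p \geq 0$, and let $\xi,\eta_1,\ldots,\eta_p$ be elements of degree
$1$ such that
\[
  \{\, u \in A \mid u\xi = 0 \,\}
  = A\xi \oplus A\eta_1 \oplus \cdots \oplus A\eta_p,
\]
with $A\eta_r$ free on $\eta_r$ for each $r$. For $n \geq 1$, let $T_n$
be the left DG module which is free on generators $t_1,\ldots,t_n$ of
degree $0$, with $\partial t_j = \xi t_{j+1}$ for $j<n$ and
$\partial t_n = 0$. Then the following hold for a module $M$.
\begin{enumerate}
\item[(i)] $h^i(M \Lt_A T_n) \leq n\,h^i(M)$, with equality if $M\xi = 0$.

\item[(ii)] If $M$ is perfect, then
$\lim_{n \to \infty} \frac{1}{n} h^i(M \Lt_A T_n) = p\,h^{i-1}(M)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The hypothesis gives $\xi^2 = 0$, so $\partial^2 = 0$. The submodules
generated by $t_j,\ldots,t_n$ filter $T_n$ with $n$ subquotients
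isomorphic to $A$. Hence $M \otimes_A T_n$ computes the derived tensor
product and is filtered by $n$ copies of $M$. If $M\xi = 0$, it is their
direct sum. This proves (i).

For (ii), let $U_n = \bigoplus_{r,j} A\eta_r t_j$. This is a DG submodule
of $T_n$ with zero differential, and it is free on $pn$ generators of
degree $1$. Thus
\[
  h^i(M \Lt_A U_n) = pn\,h^{i-1}(M).
\]
Put $Q_n = T_n/U_n$. By the long exact cohomology sequence, it is enough
to prove that
\begin{equation}
\label{equ:bounded}
  \sup_n h^i(M \Lt_A Q_n) < \infty \quad \text{for every } i.
\end{equation}
The modules with this property form a thick subcategory of $\sD(A)$, so
we may assume $M = A$.

Right multiplication by $\xi$ induces a square zero operator on
$\overline{A} = A/\bigoplus_r A\eta_r$. Its kernel equals its image.
Indeed, if $u\xi$ lies in $\bigoplus_r A\eta_r$, then $u\xi = 0$ because
the sum in the hypothesis is direct, and then $u$ lies in
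$A\xi \oplus \bigoplus_r A\eta_r$. Consequently $\overline{A}$ has a
homogeneous basis made up of pairs $u_s$, $u_s\xi$.

The differential of $Q_n$ sends $u_st_j$ to $\pm u_s\xi t_{j+1}$ for
$j<n$, and it kills the other basis elements. So the classes of $u_st_n$
and $u_s\xi t_1$ form a basis of the cohomology. This gives
$h^i(Q_n) = \dim_k \overline{A}{}^{\,i}$ for all $n$, proving
\eqref{equ:bounded}.
\end{proof}

The next two lemmas are the cases $p=2$ and $p=0$.

\begin{Lemma}[Doubling]
\label{lem:doubling}
If $M$ is a perfect right or left $G$-module, then
\[
  h^{i+1}(M) \geq 2\,h^i(M) \quad \text{for every } i.
\]
\end{Lemma}

\begin{proof}
A basis of $G$ is given by the words which contain none of the subwords
$xx$, $y_rx$, $xz_r$. Right multiplication by $x$ kills the basis words
ending in $x$, $y_1$ or $y_2$, and maps the others to distinct basis
words. Its kernel is therefore $Gx \oplus Gy_1 \oplus Gy_2$. No relation
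ends in $y_r$, so $Gy_r$ is free on $y_r$.

For a right module, Lemma \ref{lem:twist} now gives
\[
  h^{i+1}(M) \geq \lim_{n \to \infty} \tfrac{1}{n} h^{i+1}(M \Lt_G T_n)
  = 2\,h^i(M).
\]
Similarly, left multiplication by $x$ has kernel
$xG \oplus z_1G \oplus z_2G$, and $z_rG$ is free on $z_r$. So the mirror
image of Lemma \ref{lem:twist} gives the result for left modules.
\end{proof}

\begin{Lemma}
\label{lem:survive}
Let $W \to V \to Z \to \Sigma W$ be a distinguished triangle of right
$R$-modules, or of left $R$-modules. Suppose that $Z$ is perfect, and
that $W$ is a perfect $G$-module viewed as an $R$-module through
$R \to G$. Then $h^i(W) \leq h^i(V)$ for every $i$.
\end{Lemma}

\begin{proof}
The annihilator of $\varepsilon$ in $R$ is $R\varepsilon$, so Lemma
\ref{lem:twist} applies with $\xi = \varepsilon$ and $p = 0$. For right
modules, part (i) and the long exact sequence give
\begin{align*}
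  n\,h^i(W) = h^i(W \Lt_R T_n)
  &\leq h^i(V \Lt_R T_n) + h^{i-1}(Z \Lt_R T_n) \\
  &\leq n\,h^i(V) + h^{i-1}(Z \Lt_R T_n).
\end{align*}
Divide by $n$ and let $n \to \infty$. The last term disappears by part
(ii). Left modules are treated in the same way.
\end{proof}

We also need to know that a non-zero perfect module and its dual cannot
both start in high degree.

\begin{Lemma}
\label{lem:bar}
Let $A$ be $G$ or $R$, and let $M$ be in $\per A$. If $\Hh^i(M) = 0$ for
$i \leq 0$ and $\Hh^i(M^*) = 0$ for $i \leq -1$, then $M = 0$.
\end{Lemma}

\begin{proof}
Since $M$ is perfect, $\RHom_A(M,M) \cong M \Lt_A M^*$. We have
$A = k \oplus A^{>0}$, so this complex is computed by the two-sided
reduced bar construction. That has an exhaustive increasing filtration
with subquotients
\[
  M \otimes_k (\Sigma A^{>0})^{\otimes r} \otimes_k M^*, \qquad r \geq 0.
\]
The space $\Sigma A^{>0}$ lies in degrees $\geq 0$, so each subquotient
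has cohomology only in degrees $\geq 1$. The same is then true of
$\RHom_A(M,M)$. Hence the identity of $M$ is zero.
\end{proof}

These lemmas combine to show that one part of $I$ is enough to detect
every perfect $E$-module.

\begin{Lemma}
\label{lem:E}
Let $Y$ be in $\per E$ and let $F$ be a part.
\begin{enumerate}
\item[(i)] For every $a$ in $F$ and every $i$,
\[
  h^{i+1}(Ye_a) \geq 2\,h^i(Ye_a), \qquad
  h^{i+1}(e_aY^*) \geq 2\,h^i(e_aY^*),
\]
and these numbers are finite.

\item[(ii)] If $\Hh^0(Ye_a) = 0$ and $\Hh^{-1}(e_aY^*) = 0$ for every $a$
in $F$, then $Y = 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $N$ be the ideal of off-diagonal matrices in $E$. Then $N^2 = 0$,
and $\Delta = E/N$ is a direct sum of copies of $R$. For $b$ in $I$, put
\[
  Z_b = Y \Lt_E \Delta e_b.
\]
Since $Y$ is perfect, each $Z_b$ is in $\per R$, and only finitely many
are non-zero. Hence
\[
  W = \bigoplus_{b \notin F} Z_b \Lt_R G
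\]
is in $\per G$.

Let $a$ be in $F$. The left action of $E$ on $Ne_a$ factors through
$\Delta$, and $Ne_a$ consists of one copy of $G$ for each $b \notin F$.
So $Y \Lt_E Ne_a \cong W$. The sequence $0 \to N \to E \to \Delta \to 0$
thus gives a distinguished triangle of right modules over
$R = e_aEe_a$,
\begin{equation}
\label{equ:right}
  W \to Ye_a \to Z_a \to \Sigma W.
\end{equation}

Next apply $\RHom_E(Y,-)$ to $0 \to e_aN \to e_aE \to e_a\Delta \to 0$.
By adjunction, $\RHom_E(Y,e_a\Delta) \cong \RHom_R(Z_a,R) = Z_a^*$, and
\[
  \RHom_E(Y,e_aN) \cong \bigoplus_{b \notin F} \RHom_R(Z_b,G)
  \cong \RHom_G(W,G) = W^*.
\]
This gives a distinguished triangle of left $R$-modules,
\begin{equation}
\label{equ:left}
  W^* \to e_aY^* \to Z_a^* \to \Sigma W^*.
\end{equation}

(i) Restrict both triangles to the subalgebra $G$ of $R$. Since
$R = G \oplus G\varepsilon$ is free over $G$ on either side, the outer
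terms are perfect over $G$. Hence so are $Ye_a$ and $e_aY^*$, and Lemma
\ref{lem:doubling} applies.

(ii) By (i), the hypothesis implies that, for all $a$ in $F$,
\begin{equation}
\label{equ:vanish}
  \Hh^i(Ye_a) = 0 \ \text{ for } i \leq 0, \qquad
  \Hh^i(e_aY^*) = 0 \ \text{ for } i \leq -1.
\end{equation}
Apply Lemma \ref{lem:survive} to \eqref{equ:right} and \eqref{equ:left}.
It shows that $W$ and $W^*$ have zero cohomology in the same respective
ranges. So $W = 0$ by Lemma \ref{lem:bar}.

As a left $R$-module, $R$ is an extension of $G$ by
$R\varepsilon \cong \Sigma^{-1}G$. Thus $Z_b \Lt_R G = 0$ implies
$Z_b = 0$, and we get $Z_b = 0$ for $b \notin F$. For $a$ in $F$, the two
triangles now give $Z_a \cong Ye_a$ and $Z_a^* \cong e_aY^*$. So
$Z_a = 0$ by \eqref{equ:vanish} and Lemma \ref{lem:bar}.

We have shown $Y \Lt_E \Delta = 0$. Since $N$ is a left $\Delta$-module,
also $Y \Lt_E N = 0$. Therefore $Y = 0$.
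\end{proof}

The last lemma passes from $\Lambda$ to $E$.

\begin{Lemma}
\label{lem:sequence}
Let $X$ be in $\sT$ and put $Y = X \Lt_\Lambda E$, an object of
$\per E$. For each $a$ in $I$ there is a long exact sequence
\begin{multline*}
  \cdots \to \Hh^{i-1}(Ye_a) \to \dual\Hh^{-i-w}(e_aY^*)
  \to \Hom(S_a,\Sigma^iX) \\
  \to \Hh^i(Ye_a) \to \dual\Hh^{-i-w-1}(e_aY^*) \to \cdots.
\end{multline*}
In particular, $Y = 0$ implies $X = 0$.
\end{Lemma}

\begin{proof}
The ideal $\Sigma^w\dual E$ of $\Lambda$ has square zero and quotient
$E$. Hence there is a distinguished triangle of complexes
\[
  \Sigma^w \bigl( Y \Lt_E (\dual E)e_a \bigr) \to Xe_a \to Ye_a \to {}.
\]
Evaluation defines a natural morphism
\[
  Y \Lt_E (\dual E)e_a \to \dual\RHom_E(Y,e_aE) = \dual(e_aY^*).
\]
It is an isomorphism for $Y = e_bE$, where both sides are
$\dual(e_aEe_b)$. So it is an isomorphism for every perfect $Y$. Taking
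cohomology of the triangle gives the sequence. If $Y = 0$, the sequence
shows that every $Xe_a$ is acyclic.
\end{proof}

\section{Main Theorem}
\label{sec:main}

We keep the category $\sT$ and the sets $\sS_F$ of Definition
\ref{def:algebras}. By Remark \ref{rmk:CY}, $\sT$ is algebraic,
Hom-finite, Krull-Schmidt and $(-w)$-Calabi-Yau.

\begin{Theorem}
\label{thm:main}
Let $F$ be any part of $I$.
\begin{enumerate}
\item[(i)] If $X$ in $\sT$ satisfies
\[
  \Hom(S_a,X) = 0 = \Hom(\Sigma^{w-1}S_a,X) \quad
  \text{for all } a \in F,
\]
then $X = 0$.

\item[(ii)] $\sS_F$ is a $w$-Riedtmann configuration in $\sT$, consisting
of $|F|$ pairwise non-isomorphic objects.

\item[(iii)] $\sS_F$ is not a $w$-simple-minded system, and $\sT$ has no
finite $w$-simple-minded system.
\end{enumerate}
\end{Theorem}

Note that (i) is stronger than Definition \ref{def:configuration}
requires, since it uses only the two ends of the range $0 \leq i < w$.

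\begin{proof}
(i) Put $Y = X \Lt_\Lambda E$. Fix $a$ in $F$, and write
\[
  p_i = h^i(Ye_a), \qquad q_i = h^i(e_aY^*).
\]
Take $i = 0$ in Lemma \ref{lem:sequence}. Since $\Hom(S_a,X) = 0$, the
map $\Hh^0(Ye_a) \to \dual\Hh^{-w-1}(e_aY^*)$ is injective. Hence
\begin{equation}
\label{equ:first}
  p_0 \leq q_{-w-1}.
\end{equation}
Now take $i = 1-w$. Since $\Hom(S_a,\Sigma^{1-w}X) = 0$, the map
$\Hh^{-w}(Ye_a) \to \dual\Hh^{-1}(e_aY^*)$ is surjective. Hence
\begin{equation}
\label{equ:second}
  q_{-1} \leq p_{-w}.
\end{equation}
Lemma \ref{lem:E}(i), applied $w$ times, gives $q_{-1} \geq 2^w q_{-w-1}$
and $p_0 \geq 2^w p_{-w}$. Combining these with \eqref{equ:first} and
\eqref{equ:second} yields
\[
  p_0 \leq q_{-w-1} \leq 2^{-w}q_{-1} \leq 2^{-w}p_{-w} \leq 4^{-w}p_0.
\]
All the terms are finite and non-negative, so they are all zero. In
particular $p_0 = q_{-1} = 0$.

This holds for each $a$ in $F$. Thus $Y = 0$ by Lemma \ref{lem:E}(ii),
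and $X = 0$ by Lemma \ref{lem:sequence}.

(ii) We have $\Hom(\Sigma^iS_a,S_b) = (e_b\Lambda e_a)^{-i}$. If $a$ and
$b$ are different elements of $F$, then $e_aEe_b$ and $e_bEe_a$ are both
zero, so $e_b\Lambda e_a = 0$. On the other hand,
\[
  e_a\Lambda e_a = R \oplus \Sigma^w\dual R.
\]
Here $R$ lies in degrees $\geq 0$ with $R^0 = k$, while
$\Sigma^w\dual R$ lies in degrees $\leq -w$. So $\sS_F$ is
$w$-orthogonal, and its members are pairwise non-isomorphic.

The first condition of Definition \ref{def:configuration}(i) implies
$X = 0$ by part (i). Suppose that $X$ satisfies the second condition. By
\eqref{equ:Serre}, this means
\[
  \Hom(S_a,\Sigma^{i-w}X) = 0 \quad
  \text{for all } a \in F \text{ and } 0 \leq i < w.
\]
The cases $i = w-1$ and $i = 0$ are the hypotheses of part (i) for
$\Sigma^{-1}X$. So again $X = 0$.

(iii) Fix $a$ in $I$. Let $k_a$ be the one-dimensional left
$\Lambda$-module defined by projecting $\Lambda$ onto $E$, then onto the
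diagonal entry at $a$, and then onto $R/R^{>0} = k$. The triangulated
functor $\Phi = - \Lt_\Lambda k_a$ sends $S_a$ to $k$, and sends $S_b$
to zero for $b \neq a$. Hence $\Phi X$ has bounded cohomology for every
$X$ in $\sT$.

Let $\sS$ be $\sS_F$ or a finite set of objects. There is a bounded
interval which contains the cohomological degrees of $\Phi X$ for every
$X$ in $\sS \cup \cdots \cup \Sigma^{1-w}\sS$. This property passes to
extensions and direct summands, with the same interval. It fails for
$\Sigma^m S_a$ when $m$ is large, so $\sS$ is not a $w$-simple-minded
system.
\end{proof}

\begin{Corollary}
\label{cor:sizes}
For every field $k$ and every $w \geq 1$, there is an indecomposable,
algebraic, Hom-finite, Krull-Schmidt, $(-w)$-Calabi-Yau triangulated
category which has a $w$-Riedtmann configuration with exactly $n$
elements for every $n \geq 1$.
\end{Corollary}

\begin{proof}
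Choose $I$ to have one part of each finite size, and apply Theorem
\ref{thm:main}(ii). Let $\{a\}$ be the part of size one. If $\sT$ is a
product of two triangulated categories, then the indecomposable object
$S_a$ lies in one factor. The other factor is zero by Theorem
\ref{thm:main}(i).
\end{proof}

\begin{Remark}
An infinite set $I$ is only needed to get all sizes at once. For
$I = \{1\} \cup \{2,3\}$, the algebra $\Lambda$ is unital, $\sT$ has a
classical generator, and both $\{S_1\}$ and $\{S_2,S_3\}$ are
$w$-Riedtmann configurations.
\end{Remark}

\section{Non-existence of Auslander-Reiten triangles}
\label{sec:AR}

This section exhibits objects with no approximation by the extension
closure of $\sS_F$. It follows that this subcategory has no
Auslander-Reiten triangles, although $\sT$ has them.

Fix a part $F$ and put $\sC = \langle \sS_F \rangle$. A
\emph{$\sC$-cover} is a right minimal right $\sC$-approximation. An
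\emph{Auslander-Reiten triangle in $\sC$} is a non-split distinguished
triangle $A \to B \to C \to \Sigma A$ with $A$, $B$, $C$ in $\sC$, such
that $A \to B$ is left almost split in $\sC$ and $B \to C$ is right
almost split in $\sC$.

\begin{Remark}
\label{rmk:covers}
We use three results of J{\o}rgensen \cite{Jorgensen}. They hold for any
subcategory $\sC$ closed under extensions and direct summands in a
skeletally small, Hom-finite triangulated category $\sT$ with split
idempotents.
\begin{enumerate}
\item[(i)] An object with a right $\sC$-approximation has a $\sC$-cover
\cite[lem.\ 4.1]{Jorgensen}.

\item[(ii)] If $A \to X$ is a $\sC$-cover, then
$\Hom(C',\Sigma A) \to \Hom(C',\Sigma X)$ is injective for every $C'$ in
$\sC$. This follows from the triangulated Wakamatsu lemma
\cite[lem.\ 2.1]{Jorgensen}.

\item[(iii)] Suppose that an Auslander-Reiten triangle in $\sC$ ends in
$C$. Then $C$ is indecomposable, and if $X \to X' \to C \to \Sigma X$ is
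an Auslander-Reiten triangle in $\sT$, then $X$ has a $\sC$-cover
\cite[lem.\ 2.4 and thm.\ 3.1]{Jorgensen}.
\end{enumerate}
\end{Remark}

\begin{Lemma}
\label{lem:nocover}
If $C$ is a non-zero object of $\sC$, then $\Sigma^{-w-1}C$ has no right
$\sC$-approximation.
\end{Lemma}

\begin{proof}
Fix $a$ in $F$. For $X$ in $\sC$, put $Y = X \Lt_\Lambda E$, and write
$p_i(X) = h^i(Ye_a)$ and $q_i(X) = h^i(e_aY^*)$. These numbers vanish for
$i<0$. Indeed, this holds for $X$ in $\sS_F$ because $E$ lies in degrees
$\geq 0$, and it passes to extensions and direct summands.

Each map $\Hh^i(Ye_a) \to \dual\Hh^{-i-w-1}(e_aY^*)$ in Lemma
\ref{lem:sequence} therefore has zero source or zero target. So
\begin{equation}
\label{equ:dimension}
  \dim_k \Hom(S_a,\Sigma^iX) = p_i(X) + q_{-i-w}(X)
  \quad \text{for } X \text{ in } \sC.
\end{equation}

Suppose that an approximation exists. By Remark \ref{rmk:covers}(i),
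there is a $\sC$-cover $A \to \Sigma^{-w-1}C$. It induces a surjection on
$\Hom(S_a,-)$, so \eqref{equ:dimension} gives $p_0(A) \geq q_1(C)$. By
Remark \ref{rmk:covers}(ii), the map
$\Hom(S_a,\Sigma A) \to \Hom(S_a,\Sigma^{-w}C)$ is injective, so
$p_1(A) \leq q_0(C)$. Together with Lemma \ref{lem:E}(i), this gives
\[
  q_0(C) \geq p_1(A) \geq 2\,p_0(A) \geq 2\,q_1(C) \geq 4\,q_0(C).
\]
Hence $q_0(C) = 0$. By \eqref{equ:dimension}, both
$\Hom(S_a,\Sigma^{-1}C)$ and $\Hom(S_a,\Sigma^{-w}C)$ vanish. As $a$ was
arbitrary, Theorem \ref{thm:main}(i) gives $\Sigma^{-1}C = 0$, a
contradiction.
\end{proof}

\begin{Theorem}
Every indecomposable object of $\sT$ is the end term of an
Auslander-Reiten triangle in $\sT$, but there are no Auslander-Reiten
triangles in $\langle \sS_F \rangle$.
\end{Theorem}

\begin{proof}
The Serre functor of $\sT$ is $\Sigma^{-w}$. By
\cite[prop.\ I.2.3]{RVdB}, each indecomposable object $C$ thus has an
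Auslander-Reiten triangle
\[
  \Sigma^{-w-1}C \to X' \to C \to \Sigma^{-w}C
\]
in $\sT$. If an Auslander-Reiten triangle in $\sC$ ended in $C$, then
$\Sigma^{-w-1}C$ would have a $\sC$-cover by Remark
\ref{rmk:covers}(iii). This contradicts Lemma \ref{lem:nocover}.
\end{proof}

\end{document}
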